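\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\newtheorem{num}[rema]{}
\newtheorem{defi}[rema]{Definition}
\theoremstyle{plain}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}

\newcommand{\GA}{\mathrm{GA}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathfrak p}

\title{\bf A Short Proof of Stable Tameness for Two-Dimensional Polynomial Automorphisms Over a Regular Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Berson, van den Essen, and Wright that a polynomial automorphism over a regular ring, in any dimension, is stably tame once it is so over every residue field. In particular, every two-dimensional automorphism over a regular ring is stably tame. The proof links an automorphism $\varphi$ to its Jacobian matrix through the difference quotient $(\varphi(X+tZ)-\varphi(X))/t$ and concludes by one Noetherian induction. It needs no local-global principle, no separate treatment of nilpotent elements, and no estimates of orders of poles. It also shows that over an arbitrary commutative ring the only further obstruction to stable tameness is the class of the Jacobian matrix in $K_1$.
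\end{abstract}

\section{Introduction}

By the theorem of Jung and Van der Kulk (\cite{Jung}, \cite{vdK}), the polynomial automorphisms of the plane over a field are generated by the linear and elementary ones; that is, they are tame. (Definitions are collected in \S\ref{notation}.) Over other rings this can fail, the best known example being that of Nagata \cite{Nag} over a polynomial ring in one variable. Shestakov and Umirbaev \cite{SU} showed that in characteristic zero Nagata's example is not even tame as a three-dimensional automorphism over the ground field, while Smith \cite{Smith} had found that it becomes tame when a further variable is adjoined.

Berson, van den Essen, and Wright \cite{BEW} proved that Smith's observation reflects a general fact: over a regular ring every two-dimensional automorphism is stably tame. They deduced this from a criterion valid in all dimensions (\cite{BEW}, Theorem 4.12), according to which stable tameness over a regular ring can be tested over the residue fields. A recent application of the criterion appears in \cite{WY}.

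Their proof, which is the only one known to us, is an induction on the dimension of a regular local ring, supported by three substantial theorems. The first lifts elementary factorizations across a nilpotent ideal (\cite{BEW}, Theorem 4.1). The second combines factorizations over $R[1/t]$ and $R/tR$ (Theorem 4.5), and requires uniform bounds on the orders of poles that arise in a rewriting process. The third is a local-global principle in the manner of Quillen and Suslin (Theorem 4.14).

In this paper the two-dimensional theorem and the criterion (Theorems \ref{main0} and \ref{main2}) are proved in full generality without these three theorems. To an automorphism $\varphi$ over $R$ and an element $t\in R$ we attach the automorphism
$$\Phi_t(\varphi)=\left(X,\ \frac{\varphi(X+tZ)-\varphi(X)}{t}\right)$$
in twice as many variables. The division is formal, so $t$ may be a zero-divisor or zero, and $\Phi_0(\varphi)$ is given by the Jacobian matrix $J\varphi$. Writing $\sim$ for equality up to elementary factors and added variables, the whole proof is the chain
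$$\varphi\ \sim\ \Phi_t(\varphi)\ \sim\ \Phi_0(\varphi)\ \sim\ \id\,.$$
Regularity is used once, at the outset, to obtain the last link from the theorem of Bass, Heller, and Swan, after a linear normalization of $\varphi$. Unlike regularity, this link persists in every quotient of $R$. We can therefore use Noetherian induction and assume that $\varphi\sim\id$ modulo every non-zero element. A conjugation formula then gives the first link for all $t\ne0$. The middle link is needed for just one $t\ne0$. If $R$ is not a domain, any non-zero zero-divisor will do. If $R$ is a domain, we take the square of a common denominator.

Several ingredients are borrowed. The map $\Phi_t$ differs by a translation from the homomorphism $\Psi_t$ of \cite{BEW}, Proposition 3.6, and our conjugation formula is adapted from that proposition. Lemma \ref{comm} is Smith's commutator device \cite{Smith}, in essentially the form of \cite{BEW}, Lemma 3.12. Its use to clear denominators follows \cite{BEW}, Corollary 3.15 and Lemma 3.18, and has a linear antecedent in Suslin's work \cite{Sus}. The chain rule for difference quotients is well known; see for instance \cite{BGN}. Kuttykrishnan \cite{Kut}, following work of Edo \cite{Edo}, used difference quotients to treat automorphisms of length three over unique factorization domains, with a hypothesis on elementary matrices in place of regularity. What we add is the induction over all quotient rings under a hypothesis on $J\varphi$, the zero-divisor step that makes it work, and the comparison of $\Phi_t$ with $\Phi_0$ by the chain rule, which replaces the estimates on poles.

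Notation is fixed in \S\ref{notation}. In \S\ref{prelims} we state the two classical theorems that we quote, both of which are also needed in \cite{BEW}, and prove four lemmas. The main results are proved in \S\ref{mainresults}, without appeal to any result of \cite{BEW}. In \S\ref{further} we determine exactly how far the regularity hypothesis in the criterion can be weakened.

\section{Notation, Terminology, and First Observations}\label{notation}

\begin{num}
Rings are commutative and have an identity. A ring is {\it regular} if it is Noetherian and its localizations at prime ideals are regular local rings; its dimension need not be finite. We write $X=(X_1,\ldots,X_n)$ and $Z=(Z_1,\ldots,Z_n)$ for systems of variables and $R^{[n]}$ for $R[X]$. The letters $Y$ and $T$ denote single variables, and $\delta_i$ is the $i^{\text{th}}$ standard basis vector.
\end{num}

\begin{num}
The vectors $\varphi\in R[X]^n$ which are invertible under the composition $\varphi\psi=\varphi(\psi(X))$ form the group $\GA_n(R)$ of {\it polynomial automorphisms}. The Jacobian matrix $J\varphi$ of such a vector lies in $\GL_n(R[X])$. We use three subgroups:
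\begin{itemize}
\item $\GL_n(R)$, the group of {\it linear} automorphisms.
\item $\EA_n(R)$, generated by the {\it elementary} automorphisms $X+f\delta_i$, where $f\in R[X]$ does not involve $X_i$.
\item $\TA_n(R)$, the group of {\it tame} automorphisms, generated by the preceding two.
\end{itemize}
As usual, $\E_n(R)\subseteq\GL_n(R)$ is the group generated by the elementary matrices, and $\E_\infty(R)\subseteq\GL_\infty(R)$ are the unions of these matrix groups over all $n$.
\end{num}

\begin{num}[Stabilization]\label{stab}
An automorphism is identified with its extension that fixes any additional variables. Thus $\GA_n(R)\subset\GA_{n+m}(R)$, and passing to the larger group will be called {\it enlarging $n$}. An automorphism is {\it stably tame} (respectively {\it stably elementary}) if it lies in $\TA_n(R)$ (respectively $\EA_n(R)$) after enlarging $n$. The names and the order of the added variables clearly do not matter.

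We write $\varphi\sim\psi$ if $\varphi=\epsilon\psi\epsilon'$, where $\epsilon$ and $\epsilon'$ are products of elementary automorphisms in some finite set of variables containing those of $\varphi$ and $\psi$. This is an equivalence relation, and $\varphi\sim\id$ says that $\varphi$ is stably elementary.
\end{num}

\begin{num}[Base change and lifting]\label{lift}
A ring homomorphism $R\to S$, applied to coefficients, gives a homomorphism $\GA_n(R)\to\GA_n(S)$. We say that $\varphi$ has a property {\it over $S$}, or {\it modulo $I$} when $S=R/I$, if its image has that property. The map $\EA_n(R)\to\EA_n(R/I)$ is onto, since each generator can be lifted.
\end{num}

\begin{defi}
An automorphism over $R$ is {\it point-wise stably tame} if it is stably tame over the residue field $R_\p/\p R_\p$ for every prime ideal $\p$ of $R$.
\end{defi}

\begin{num}[Difference quotients]\label{diff}
For a polynomial $f\in R[X]$, or a vector of such, define $\Delta_Tf$, with entries in $R[T,X,Z]$, by
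$$f(X+TZ)=f(X)+T\,\Delta_Tf(X,Z)\,.$$
For $t\in R$ let $\Delta_tf$ be the result of substituting $t$ for $T$. The operator $\Delta_t$ is $R$-linear, $\Delta_tX=Z$, and
\begin{equation}\label{basic}
t\,\Delta_tf=f(X+tZ)-f(X)\,,\qquad \Delta_tf\equiv\Delta_0f\pmod t\,.
\end{equation}
For $\varphi\in\GA_n(R)$ we put
$$D_t(\varphi)=(\varphi(X),\Delta_t\varphi)\,,\qquad \Phi_t(\varphi)=(X,\Delta_t\varphi)=\varphi^{-1}D_t(\varphi)\,.$$
These are polynomial maps in the $2n$ variables $X,Z$; in the last expression $\varphi^{-1}$ fixes $Z$. We define $D_T$ and $\Phi_T$ over $R[T]$ in the same way. Enlarging $n$ merely adds fixed variables to these maps, because $\Delta_tX_j=Z_j$.
\end{num}

\begin{num}[The case $t=0$]\label{zero}
We have $\Delta_0\varphi=J\varphi\cdot Z$. An elementary matrix over $R[X]$, acting on variables $Z_1,Z_2,\ldots$, is an elementary automorphism over $R$. Hence $\Phi_0(\varphi)\sim\id$ whenever $J\varphi\in\E_\infty(R[X])$.
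\end{num}

\section{Preliminaries}\label{prelims}

We begin with the two results that will be used without proof.

\begin{theo}[Jung-Van der Kulk \cite{Jung}, \cite{vdK}]\label{JvdK}
If $k$ is a field, every element of $\GA_2(k)$ is tame.
\end{theo}

\begin{theo}[Bass-Heller-Swan \cite{BHS}]\label{BHS}
If $R$ is a regular ring,\footnote{In \cite{BHS} a Noetherian ring is called regular when its finitely generated modules have finite projective dimension. This follows from our definition: the sets of primes at which the $d^{\text{th}}$ syzygy of such a module is free form an increasing open cover of the quasi-compact space $\mathrm{Spec}\,R$.} then $K_1(R)\to K_1(R^{[n]})$ is an isomorphism for all $n$, where $K_1=\GL_\infty/\E_\infty$. In particular,
$$\GL_\infty(R^{[n]})=\GL_\infty(R)\cdot\E_\infty(R^{[n]})\,.$$
\end{theo}

In the four lemmas that follow, $R$ is not assumed to be regular or Noetherian.

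\begin{lemma}[Chain Rule]\label{chain}
For each $t\in R$ the map $D_t$ is a group homomorphism $\GA_n(R)\to\GA_{2n}(R)$ which carries $\EA_n(R)$ into $\EA_{2n}(R)$. In particular, $\Phi_t(\varphi)\in\GA_{2n}(R)$ for all $\varphi\in\GA_n(R)$. The same holds for $D_T$ and $\Phi_T$, with values in $\GA_{2n}(R[T])$.
\end{lemma}

\begin{proof}
Applying the definition of $\Delta_T$ twice gives
$$\varphi(\psi(X+TZ))=\varphi(\psi(X)+T\Delta_T\psi)=\varphi(\psi(X))+T\,(\Delta_T\varphi)(\psi(X),\Delta_T\psi)\,.$$
Thus $D_T(\varphi\psi)=D_T(\varphi)D_T(\psi)$, and clearly $D_T(\id)=\id$. If $f$ does not involve $X_i$, then $\Delta_Tf$ involves neither $X_i$ nor $Z_i$, so
$$D_T(X+f\delta_i)=(X+f\delta_i,\ Z+(\Delta_Tf)\delta_i)$$
is a product of two elementary automorphisms. Now substitute $t$ for $T$.
\end{proof}

The next lemma is the means by which the induction hypothesis will be used. The computation in part (1) is adapted from \cite{BEW}, Proposition 3.6.

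\begin{lemma}\label{mod}
Let $s\in R$, and let $\varphi\in\GA_n(R)$ be stably elementary modulo $sR$. Then:
\begin{enumerate}
\item[(1)] $\varphi\sim\Phi_s(\varphi)$.
\item[(2)] $\Phi_t(\varphi)\sim\Phi_0(\varphi)$ for every $t\in R$ with $st=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After enlarging $n$, we can use \ref{lift} to write $\varphi=\psi\rho$ with $\rho\in\EA_n(R)$ and $\psi\equiv\id$ modulo $sR$. Then $\varphi\sim\psi$, and by Lemma \ref{chain} we have, for every $u\in R$,
$$\Phi_u(\varphi)=\rho^{-1}\psi^{-1}D_u(\psi)D_u(\rho)=\rho^{-1}\,\Phi_u(\psi)\,D_u(\rho)\sim\Phi_u(\psi)\,.$$
So in both parts we may replace $\varphi$ by $\psi$ and assume that $\varphi=X+sF$ with $F\in R[X]^n$. Then
\begin{equation}\label{form}
\Phi_u(\varphi)=(X,\ Z+s\,\Delta_uF)\,.
\end{equation}

For (1), let $\sigma=(X+sZ,Z)$ and $\omega=(X,Z+F(X))$, both of which lie in $\EA_{2n}(R)$. Writing $W=X+sZ$ and applying the maps in turn, we find
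\begin{align*}
(X,Z)&\overset{\sigma}{\longmapsto}(W,Z)\overset{\omega}{\longmapsto}(W,\,Z+F(W))\overset{\varphi}{\longmapsto}(W+sF(W),\,Z+F(W))\\
&\overset{\sigma^{-1}}{\longmapsto}(X,\,Z+F(W))\overset{\omega^{-1}}{\longmapsto}(X,\,Z+F(W)-F(X))\,.
\end{align*}
By (\ref{basic}) and (\ref{form}) the result is $\Phi_s(\varphi)$. Hence $\Phi_s(\varphi)=(\omega\sigma)^{-1}\varphi\,(\omega\sigma)\sim\varphi$.

For (2), the vector $\Delta_tF-\Delta_0F$ is a multiple of $t$, so it is annihilated by $s$. By (\ref{form}), $\Phi_t(\varphi)=\Phi_0(\varphi)$.
\end{proof}

The following identity goes back to \cite{Smith}; compare \cite{BEW}, Lemma 3.12.

\begin{lemma}[Commutator Formula]\label{comm}
Let $v\in R[X]^n$ and $h\in R[X,Z]$ satisfy $h(X,Z+Yv)=h(X,Z)$. Then $(X,Z+hv)$ is a stably elementary automorphism.
\end{lemma}

\begin{proof}
Both $\kappa=(X,Z+Yv,Y)$ and $\nu=(X,Z,Y+h)$ lie in $\EA_{2n+1}(R)$. They and their inverses leave $X$, $v$, and $h$ unchanged. Omitting $X$, we therefore have
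$$(Z,Y)\overset{\nu^{-1}}{\longmapsto}(Z,Y-h)\overset{\kappa^{-1}}{\longmapsto}(Z-Yv+hv,Y-h)\overset{\nu}{\longmapsto}(Z-Yv+hv,Y)\overset{\kappa}{\longmapsto}(Z+hv,Y)\,.$$
So $(X,Z+hv,Y)=\kappa\nu\kappa^{-1}\nu^{-1}$.
\end{proof}

The last lemma takes the place of Lemma \ref{mod}(2) when there are no zero-divisors.

\begin{lemma}\label{generic}
Let $R$ be a domain with field of fractions $K$, and let $\varphi\in\GA_n(R)$ be stably tame over $K$. Then $\Phi_t(\varphi)\sim\Phi_0(\varphi)$ over $R$ for some non-zero $t\in R$.
\end{lemma}

\begin{proof}
Enlarge $n$ so that $\varphi\in\TA_n(K)$. For $\psi\in\GA_n(K)$ put
$$\theta(\psi)=\Phi_0(\psi)^{-1}\Phi_T(\psi)=D_0(\psi)^{-1}D_T(\psi)\in\GA_{2n}(K[T])\,.$$
By a {\it shear} we will mean a map $(X,Z+Tgv)$, where $v\in K[X]^n$ and $g\in K[T,X,Z]$ satisfy $g(T,X,Z+Yv)=g(T,X,Z)$. We claim that $\theta(\psi)$ is a product of shears for every $\psi\in\TA_n(K)$.

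If $\psi$ is linear, then $\theta(\psi)=\id$. If $\psi=X+f\delta_i$ is elementary, then
$$\theta(\psi)=(X,\ Z+(\Delta_Tf-\Delta_0f)\delta_i)\,.$$
This is a shear with $v=\delta_i$, because $\Delta_Tf-\Delta_0f$ is divisible by $T$ and does not involve $Z_i$. For a product, Lemma \ref{chain} gives
$$\theta(\chi\psi)=\bigl(D_0(\psi)^{-1}\,\theta(\chi)\,D_0(\psi)\bigr)\,\theta(\psi)\,.$$
It therefore suffices to check that conjugation by $D_0(\psi)=(\psi(X),J\psi\cdot Z)$ preserves shears. Indeed, $D_0(\psi)^{-1}\,(X,Z+Tgv)\,D_0(\psi)=(X,Z+Tg'v')$, where
$$v'=(J\psi)^{-1}\,v(\psi(X))\,,\qquad g'=g(T,\,\psi(X),\,J\psi\cdot Z)\,.$$
Replacing $Z$ by $Z+Yv'$ adds $Yv(\psi(X))$ to the last argument of $g$, and so leaves $g'$ unchanged. This proves the claim.

Accordingly we can write
$$\Phi_T(\varphi)=\Phi_0(\varphi)\circ(X,Z+Tg_1v_1)\circ\cdots\circ(X,Z+Tg_rv_r)\,,$$
the last $r$ factors being shears. Choose a non-zero $c\in R$ such that all $cg_j$ and $cv_j$ have coefficients in $R$, and substitute $t=c^2$ for $T$. The $j^{\text{th}}$ shear becomes $(X,Z+h_jw_j)$, where
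$$h_j=c\,g_j(t,X,Z)\in R[X,Z]\,,\qquad w_j=c\,v_j\in R[X]^n\,,$$
and $h_j(X,Z+Yw_j)=h_j(X,Z)$. We now have a factorization over $R$, and by Lemma \ref{comm} its last $r$ factors are stably elementary over $R$.
\end{proof}

\section{The Main Results}\label{mainresults}

The first three statements below are Theorems 4.10, 4.11, and 4.12 of \cite{BEW}.

\begin{theo}[Main Theorem]\label{main0}
Over a regular ring $R$, every element of $\GA_2(R)$ is stably tame.
\end{theo}

In view of Theorem \ref{JvdK}, this is the case $n=2$ of:

\begin{theo}[First General Form]\label{main1}
Let $n\ge2$ be such that $\GA_n(k)$ consists of stably tame automorphisms for every field $k$. Then so does $\GA_n(R)$ for every regular ring $R$.
\end{theo}

Applying the hypothesis to the residue fields of $R$ reduces this to:

\begin{theo}[Second General Form]\label{main2}
If $R$ is a regular ring and $\varphi\in\GA_n(R)$ is point-wise stably tame, then $\varphi$ is stably tame.
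\end{theo}

We make one more reduction, which exchanges the hypothesis on $R$ for a hypothesis on $\varphi$.

\begin{theo}[Jacobian Form]\label{main3}
Let $R$ be any ring. If $\varphi\in\GA_n(R)$ is point-wise stably tame and $J\varphi\in\E_\infty(R[X])$, then $\varphi$ is stably elementary.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main2}, assuming Theorem \ref{main3}]
By Theorem \ref{BHS} we can write $J\varphi=\mathcal A\,\mathcal E(X)$ with $\mathcal A\in\GL_\infty(R)$ and $\mathcal E(X)\in\E_\infty(R[X])$. Let $\alpha\in\GL_n(R)$ be the linear automorphism with matrix $J\varphi(0)$. Then $\alpha^{-1}\varphi$ is point-wise stably tame, and
$$J(\alpha^{-1}\varphi)=\mathcal E(0)^{-1}\mathcal E(X)\in\E_\infty(R[X])\,.$$
Hence $\alpha^{-1}\varphi$ is stably elementary, and $\varphi$ is stably tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $\varphi$ is not stably elementary. Among the ideals modulo which $\varphi$ is not stably elementary, choose a maximal one, $I$. This is certainly possible when $R$ is Noetherian, which is the only case needed above. In general Zorn's Lemma applies. Indeed, if $\varphi$ is stably elementary modulo the union of a chain of ideals, then by \ref{lift} it is congruent modulo that union to a stably elementary automorphism over $R$. The congruence involves finitely many coefficients, so it holds modulo a member of the chain.

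Both hypotheses on $\varphi$ are inherited over $R/I$, whose residue fields are among those of $R$. We may therefore replace $R$ by $R/I$. Now $\varphi$ is not stably elementary, so that $R\ne0$, but $\varphi$ is stably elementary modulo $sR$ for every non-zero $s\in R$.

There is a non-zero $t\in R$ with $\Phi_t(\varphi)\sim\Phi_0(\varphi)$. If $R$ is a domain, this follows from Lemma \ref{generic}, since the field of fractions is the residue field at the prime ideal $(0)$. Otherwise choose non-zero $s,t$ with $st=0$ and apply Lemma \ref{mod}(2).

As $t\ne0$, the automorphism $\varphi$ is stably elementary modulo $tR$. Using in turn Lemma \ref{mod}(1), the choice of $t$, and \ref{zero}, we obtain
$$\varphi\ \sim\ \Phi_t(\varphi)\ \sim\ \Phi_0(\varphi)\ \sim\ \id\,,$$
a contradiction.
\end{proof}

With this, Theorems \ref{main2}, \ref{main1}, and \ref{main0} are all proved.

\section{Further Remarks and Conclusions}\label{further}

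The introduction of \cite{BEW} leaves open whether regularity can be weakened. Since Theorem \ref{main3} holds for all rings, it yields a criterion with no hypothesis on the ring.

\begin{theo}\label{criterion}
Let $R$ be any ring. An automorphism $\varphi\in\GA_n(R)$ is stably tame if and only if it is point-wise stably tame and $J\varphi\in\GL_\infty(R)\cdot\E_\infty(R^{[n]})$.
\end{theo}

\begin{proof}
The conditions are sufficient, because the proof of Theorem \ref{main2} used regularity only to obtain the second one. The first is obviously necessary. As for the second, suppose $\varphi\in\TA_{n+m}(R)$. The set $\GL_\infty(R)\cdot\E_\infty(R^{[n+m]})$ is a group, since $\E_\infty$ is normal in $\GL_\infty$ by Whitehead's Lemma. It is preserved by substitutions in the variables, and it contains the Jacobian matrices of linear and elementary automorphisms. By the chain rule for Jacobian matrices it contains $J\varphi$. Now set the $m$ added variables equal to zero.
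\end{proof}

\begin{corol}\label{sharp}
For a ring $R$ the following are equivalent:
\begin{enumerate}
\item[(1)] Every point-wise stably tame automorphism over $R$, in every dimension, is stably tame.
\item[(2)] $\GL_\infty(R^{[n]})=\GL_\infty(R)\cdot\E_\infty(R^{[n]})$ for all $n$.
\end{enumerate}
When they hold, every element of $\GA_2(R)$ is stably tame.
\end{corol}

\begin{proof}
Theorem \ref{criterion} shows that (2) implies (1). Assume (1), let $\mathcal A\in\GL_m(R[X])$, and consider the automorphism $\varphi=(\mathcal AZ,X)$ in the variables $Z_1,\ldots,Z_m,X_1,\ldots,X_n$. It is point-wise stably tame, by Theorem \ref{BHS} for fields, and hence stably tame. Apply Theorem \ref{criterion} and set $Z=0$. This turns $J\varphi$ into the block diagonal matrix formed from $\mathcal A$ and the identity, so $\mathcal A\in\GL_\infty(R)\cdot\E_\infty(R[X])$. The last assertion follows from (1) and Theorem \ref{JvdK}.
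\end{proof}

Thus the rings for which the Second General Form is valid are precisely those known in $K$-theory as $K_1$-regular.

\begin{rema}
For a Dedekind $\mathbb Q$-algebra $R$, Theorem 4.6 of \cite{BEW} supplements the Main Theorem with the bound $\GA_2(R)\subset\TA_5(R)$. That bound depends on two unstable results which we have neither needed nor reproved. One is that over an Artinian $\mathbb Q$-algebra a two-dimensional automorphism with Jacobian determinant one lies in $\EA_2$ (\cite{BEW}, Theorem 4.3). The other is Suslin's theorem that, for $R$ Dedekind, $\GL_3(R^{[2]})$ is generated by $\GL_3(R)$ and $\E_3(R^{[2]})$ (\cite{Sus}, Corollary 6.5).

Granting these, our lemmas give the same bound. We may assume that $\varphi\in\GA_2(R)$ has Jacobian determinant one. By Theorem \ref{JvdK}, the proof of Lemma \ref{generic} produces $t\ne0$ without enlarging $n$. By the first result, applied to $R/tR$, no enlargement is needed in Lemma \ref{mod}(1) with $s=t$ either. So $\varphi\sim\Phi_0(\varphi)$ is realized in the five variables $X_1,X_2,Z_1,Z_2,Y$, and by the second result $\Phi_0(\varphi)$ is tame in these variables.
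\end{rema}

\end{document}
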